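\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pol}{pole}
\DeclareMathOperator{\poly}{poly}

\title{\bf Efficiently factoring polynomials modulo $p^k$,\\ for every fixed $k$ and every prime $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dwivedi, Mittal and Saxena showed how to factor a univariate integral polynomial $f$ modulo $p^k$ in randomized $\poly(\deg f,\log p)$ time when $k\le4$, and asked about larger $k$. We obtain such an algorithm for {\em every} fixed $k$, with no condition on the prime $p$ or on the discriminant of $f$.

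The main difficulty lies with the primes smaller than $k$. To handle them we prove a result of independent interest: in fixed characteristic, polynomial systems in a fixed number of variables over $\F_q[\tau]/\gen{\tau^N}$ can be solved in randomized time polynomial in $N$, $\log q$ and the dense size of the system. The algorithm makes $O(\log N)$ random changes of coordinates, built from Cartier operators. It does not use resolution of singularities.
\end{abstract}

\noindent{\bf Keywords:} randomized, factoring, prime power, local ring, Cartier operator, Witt vector.

\section{Introduction}

Over a finite field or a $p$-adic field, a polynomial has a unique factorization, which can be found in randomized polynomial time \cite{CZ81,CG00}. The ring $\Z/\gen{p^k}$ lies between $\F_p$ and $\Z_p$, but neither algorithm applies to it. A polynomial over this ring can have exponentially many factors, and they need not come from its $p$-adic factors.

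\smallskip\noindent{\bf Example.} The polynomial $x^2+4$ is irreducible modulo $16$, hence over $\Z_2$. Modulo $8$ it equals $(x+2)(x+6)$.

\smallskip\noindent{\bf Problem:} Fix $k$. Given a prime $p$ and $f\in\Z[x]$, write $f\bmod p^k$ as a product of irreducibles in randomized $\poly(\deg f,\log p)$ time.

\smallskip
{\em We solve this problem for all $k$ and all $p$.}

\subsection{Previously known results}

Hensel's lemma reduces the problem to the case where $f\bmod p$ is a power of one irreducible $\varphi$. Von zur Gathen and Hartlieb \cite{vzGH98} treated this case when $k$ exceeds the valuation of the discriminant of $f$. Without that assumption, S\u{a}l\u{a}gean \cite{Sal05} settled $k=2$, and Sircana \cite{Sir17} drew attention to $k=3$.

The closest work to ours is by Dwivedi, Mittal and Saxena \cite{DMS21}. They reduced factoring, for any $k$, to finding a root of one polynomial $E(y)$ in a ring $\Z[x]/\gen{p^k,\varphi^N}$, and found the roots for $k\le4$. Their approach leads to multivariate equations over $\F_p[x]/\gen{\varphi^N}$. For $k=4$ there are two unknowns and one of them occurs linearly. This structure is lost at $k=5$, and they left $k\ge5$ open.

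Special factors can be found for larger $k$. Berthomieu, Lecerf and Quintin \cite{BLQ13} find roots, and \cite{DMS19} counts the factors that stay irreducible modulo $p$. Chakrabarti, Dwivedi and Saxena \cite{CDS24} solve systems modulo $p^k$ when both $k$ and the number of variables are constant, and use this to find factors of bounded degree. For general factors the precision $N$ above grows with $\deg f$, so a method for constant precision is not enough.

\subsection{Our results}

As in \cite{DMS21}, we first divide out any power of $p$ from $f$, so $f\not\equiv0\bmod p$ throughout. Our algorithms have one-sided error. A factor or solution that is output is always correct. The answers ``irreducible'' and ``none exists'' are wrong with a probability that repetition makes exponentially small.

\begin{theorem}[Factoring]\label{thm1}
Fix $k\ge1$. Given any prime $p$ and $f\in\Z[x]$, we can factor $f\bmod p^k$ into irreducibles (in particular, test its irreducibility) in randomized $\poly(\deg f,\log p)$ time.
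\end{theorem}

For a fixed modulus we can also prescribe the reduction of the factor.

\begin{theorem}[Lifting]\label{thm2}
Fix a prime power $p^k$. Let $f\equiv\varphi^e\bmod p$, where $\varphi$ is monic and irreducible modulo $p$, and let $1\le a\le e$. In randomized $\poly(\deg f)$ time we can find a factor of $f\bmod p^k$ that is congruent to $\varphi^a$ modulo $p$, or report that none exists.
\end{theorem}

Both theorems rest on the following one.

\begin{theorem}[Congruences in characteristic $p$]\label{thm3}
Fix a prime $p$ and $n\ge1$. Given a field $\F_q$ of characteristic $p$, an integer $N\ge1$ and $G_1,\dots,G_m\in\F_q[\tau,y_1,\dots,y_n]$ of total degree at most $D$, we can find $a\in\F_q[\tau]^n$ with
\[ G_1(\tau,a)\equiv\dots\equiv G_m(\tau,a)\equiv0\bmod\tau^N, \]
or report that none exists, in randomized $\poly(D,N,m,\log q)$ time.
\end{theorem}

\noindent{\bf Remarks. 1)} Theorem \ref{thm3} makes no smoothness or separability assumption. Written over $\F_q$, the system has $nN$ unknowns, so exhaustive search takes $q^{nN}$ steps.

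{\bf 2)} The exponent of the running time depends on the fixed parameters, and we have not optimized it. Also, we find one lift, whereas \cite{DMS21} describes and counts all lifts for $k\le4$.

\subsection{Proof technique-- Changing coordinates by Cartier operators}

In characteristic $p$, derivatives may fail to reveal what a congruence forces on its solutions. Decomposing into $p$-th powers supplies the missing information.

\smallskip\noindent{\bf Example.} Take $G=y_1^2+\tau y_2^2$ modulo $\tau^{2h}$, in characteristic $2$. Both derivatives $\partial G/\partial y_i$ vanish identically. However, $G/\tau^{2h}=P_1^2+\tau P_2^2$ with $P_i=y_i/\tau^h$. The two summands have valuations of different parity. So the solutions are exactly the points where $P_1,P_2$ are integral, and in the coordinates $(P_1,P_2)$ there is nothing left to solve.

\smallskip
The maps that extract such components are the Cartier operators. We apply them repeatedly, each time with respect to the {\em current} coordinates.

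Several ingredients are classical. Finite-dimensional spaces stable under Cartier operators come from Christol's theorem; see \cite{Bri17,ABC23}. Improving coordinates along a point is in the spirit of N\'eron's smoothening \cite{BLR90}. Section \ref{sec-witt} is a version of the Greenberg transform \cite{Gre61}. Section \ref{sec-large} uses the key polynomials, minimal pairs and residual polynomials of \cite{Mac36,Oku82,APZ88,GMN12}; we prove the facts about them that we need.

\subsection{Proof overview}

\noindent{\bf Proof idea of Theorem \ref{thm3}:} We maintain rational functions $P=(P_1,\dots,P_n)$ that are integral at some unknown solution $a$. Let $M_P$ be the space generated by the $y_i$ and the $G_j/\tau^N$ under the Cartier operators of $P$, and let $\eta$ be its largest pole order at $a$. There are two opposing estimates.

First, every value of $P$ that agrees with $P(a)$ in $O(\eta)$ digits is attained at a solution (Lemma \ref{lem-ball}). At a random point of this ball of solutions, new integral coordinates can enlarge the Jacobian determinant by only $O(\eta)$ digits (Lemma \ref{lem-volume}). Second, while the pole order exceeds $\eta/2$, a random replacement of one coordinate enlarges the Jacobian by $\Omega(\eta)$ digits with constant probability (Lemma \ref{lem-gain}).

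Hence a constant number of replacements halves $\eta$. This costs a constant factor in degree and in success probability. After $O(\log N)$ halvings both costs are still polynomial, and the remaining digits of $P(a)$ can be guessed.

\medskip\noindent{\bf Proof idea of Theorems \ref{thm1} and \ref{thm2}:} Witt vectors turn the equation $E(y)=0$ of \cite{DMS21} into a system as in Theorem \ref{thm3}, with $kp^{k-1}$ variables. This gives Theorem \ref{thm2} and covers the finitely many primes $p<k$. For $p\ge k$ we search for a $p$-adically reducible lift of $f$, one valuation at a time. At each step at most one class of lifts remains undecided, so the search never branches.

\section{Preliminaries}\label{sec-pre}

{\bf Monic factors.} By Hensel's lemma, a polynomial over $\Z/\gen{p^k}$ that is nonzero modulo $p$ is a unit times a monic polynomial, and coprime factorizations modulo $p$ lift. Both can be computed efficiently. The following is the Reduction theorem of \cite{DMS21}.

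\begin{theorem}[\cite{DMS21}]\label{thm-red}
Let $f\equiv\varphi^e\bmod p$ and $a\le e$. For $y\in\Z[x]$, the polynomial $\varphi^a-py$ divides $f$ modulo $p^k$ if and only if
\[ E(y):=f\sum_{i=0}^{k-1}\varphi^{a(k-1-i)}(py)^i\equiv0\bmod\gen{p^k,\varphi^{ak}}. \]
\end{theorem}

{\bf Subroutines.} Each of the following takes expected polynomial time.
\begin{enumerate}[(S1)]
\item Factoring a polynomial over $\F_q$ \cite{CZ81}, and factoring a monic integral polynomial over $\Z_p$ to a given number of digits \cite{CG00}.
\item Given $0\ne\Phi\in\F_q[\tau][T]$, listing at most $\deg_T\Phi$ residues modulo $\tau^N$ that include those of all roots of $\Phi$ in $\F_q[[\tau]]$ \cite{RR00,BLQ13}.
\item Given a monic $F\in\Z[x]$ irreducible over $\Q_p$, computing a $p$-maximal order of $\Q[x]/\gen F$, its prime ideal above $p$ and the residue field \cite{BL94}. A lower bound on the valuation of $h\bmod F$ then becomes a system of linear congruences in the coefficients of $h$.
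\end{enumerate}

{\bf Rational points.} The {\em total degree} of an affine variety is the sum of the degrees of its geometrically irreducible components. By B\'ezout's inequality it is submultiplicative under intersection.

\begin{lemma}\label{lem-LW}
Let $X$ be a closed subscheme of an affine space over $\F_q$, of total degree at most $\delta$. Suppose that $X$ is smooth of dimension $r\ge1$ at some $\F_q$-point. If $q\ge100(r+1)\delta^5$, then $|X(\F_q)|\ge q^r/2$.
\end{lemma}
\begin{proof}
A unique geometric component $X'$ passes through that point, so $X'$ is defined over $\F_q$. By \cite[Thm.~7.1]{CM06}, for $q>2(r+1)\delta^2$ the number $|X'(\F_q)|$ differs from $q^r$ by at most $\delta^2q^{r-1/2}+5\delta^{13/3}q^{r-1}$. This is less than $q^r/2$.
\end{proof}

{\bf Haar measure.} Write $\cO=\F_q[[\tau]]$ and $K=\F_q((\tau))$, with valuation $\val$, and give $\cO^n$ measure $1$. We use two standard facts. The zeros of a nonzero convergent power series on a ball form a null set. Near a point where its Jacobian determinant $J$ is nonzero, an analytic map from an open subset of $K^n$ to $K^n$ is injective and multiplies measure by $q^{-\val J}$.

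\smallskip{\bf Cartier operators.} Let $\cK=\F_q(\tau,y_1,\dots,y_n)$. A {\em frame} is a tuple $P=(P_1,\dots,P_n)\in\cK^n$ with $J_P:=\det(\partial P_i/\partial y_j)\ne0$. Put $P_0:=\tau$. Then $P_0,\dots,P_n$ is a $p$-basis of $\cK$, which means that every $H\in\cK$ has a unique expression
\begin{equation}\label{eq-cartier}
H=\sum_{\beta\in\{0,\dots,p-1\}^{n+1}}P^\beta\,(C_\beta H)^p,\qquad C_\beta H\in\cK .
\end{equation}
The maps $C_\beta=C^P_\beta$ are additive and satisfy $C_\beta(A^pH)=A\,C_\beta H$. So they send $\F_q$-subspaces to $\F_q$-subspaces. The Cartier operator on differential forms of top degree is independent of the coordinates \cite[\S1.3]{BK05}. With $\beta^*=(p-1,\dots,p-1)$, this says $J_P\,C^P_{\beta^*}(H)=C^y_{\beta^*}(HJ_P)$. Consequently,
\begin{equation}\label{eq-invariance}
J_P\,C^P_\beta(H)=C^y_{\beta^*}\big(P^{\beta^*-\beta}HJ_P\big).
\end{equation}

\section{Main Results: Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

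\subsection{Factoring to congruences in characteristic $p$}\label{sec-witt}

\begin{lemma}[Reduce to characteristic $p$]\label{lem-witt}
Fix $p$ and $k$. Let $\varphi$ be monic and irreducible modulo $p$, and put $q=p^{\deg\varphi}$ and $h=p^{k-1}$. Finding a root of a polynomial $E(y)$ of degree less than $k$ in $R=\Z[x]/\gen{p^k,\varphi^N}$ reduces, in polynomial time, to solving $k$ congruences of degree $O(N)$ in $kh$ variables over $\F_q[\tau]/\gen{\tau^{Nh}}$.
\end{lemma}
\begin{proof}
The Galois ring $\G=\Z[x]/\gen{p^k,\varphi}$ is the ring $W_k(\F_q)$ of Witt vectors of length $k$. Let $\xi\in\G$ be the class of $x$. The substitution $x\mapsto\xi+\tau$ sends $\varphi$ to $\tau$ times a unit of $\G[\tau]/\gen{\tau^N}$. It therefore gives a surjection $R\to\G[\tau]/\gen{\tau^N}$, which is an isomorphism by counting. We may thus take $E\in\G[\tau][y]$, of $\tau$-degree less than $N$.

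Write $[\,\cdot\,]$ for the Teichm\"uller lift, and define a $\G$-algebra map $\iota:\G[\tau]\to W_k(\F_q[\tau])$ by $\tau\mapsto[\tau]$. We claim that
\begin{equation}\label{eq-witt}
\tau^N\mid u\quad\Longleftrightarrow\quad\tau^{Np^l}\text{ divides component $l$ of $\iota(u)$, for all }0\le l<k .
\end{equation}
The right side says that $\iota(u)$ lies in the ideal generated by $[\tau^N]$. This gives the forward direction, and lets us assume $\deg u<N$ for the converse. If $u\ne0$, write $u=p^lu_0$ with $l<k$ and $\bar u_0:=u_0\bmod p$ nonzero of degree less than $N$. Component $l$ of $\iota(u)$ is $\bar u_0^{\,p^l}$, which is nonzero of degree less than $Np^l$. This proves \eqref{eq-witt}.

Every element of $\F_q[\tau]$ has the form $\sum_{i<h}\tau^ia_i^h$. By induction on $p$-adic digits, every $u\in\G[\tau]$ has the form
\[ u=\sum_{j<k}\sum_{i<h}p^j\tau^i\,\tilde a_{ij}^{\,h}, \]
where $\tilde a_{ij}\in\G[\tau]$ lifts some $a_{ij}\in\F_q[\tau]$. In characteristic $p$, the $h$-th power of a Witt vector of length $k$ depends only on its component $0$. So $\iota(u)=\sum p^j[\tau^ia_{ij}^h]$, for any choice of the lifts.

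Now take variables $y_{ij}$, and let $G'_0,\dots,G'_{k-1}\in\F_q[\tau,(y_{ij})]$ be the components of the Witt vector $\iota(E)\big(\sum p^j[\tau^iy_{ij}^h]\big)$. They have degree $O(N)$ and are efficiently computable, since the universal Witt polynomials have constant size. By \eqref{eq-witt}, $E(u)\equiv0\bmod\tau^N$ if and only if $(a_{ij})$ satisfies $\tau^{N(h-p^l)}G'_l\equiv0\bmod\tau^{Nh}$ for all $l$.
\end{proof}

\subsection{Frames and their Cartier spaces}\label{sec-frames}

Sections \ref{sec-frames}--\ref{sec-algo} prove Theorem \ref{thm3}. In them, all constants depend only on $p$ and $n$, and $\Delta$ denotes a number that is at least $D+N+1$.

Let $S\subseteq\cO^n$ be the set of solutions of the given congruences. Call $a\in\cO^n$ {\em generic} if its coordinates are algebraically independent over $\F_q(\tau)$. Evaluation at a generic point is a field embedding $\cK\to K$. Almost all points are generic, and $S$ is a union of cosets of $\tau^N\cO^n$. So $S$ contains generic points unless it is empty.

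For a frame $P$, define $\F_q$-subspaces of $\cK$ by
\[ M^0_P=M^0:=\mathrm{span}\{y_1,\dots,y_n,\ G_1/\tau^N,\dots,G_m/\tau^N\},\qquad M_P^{l+1}:=M_P^l+\sum_\beta C^P_\beta M_P^l, \]
and let $M_P:=\bigcup_lM_P^l$. Let $\partial_1,\dots,\partial_n$ be the derivations of $\cK$ over $\F_q(\tau)$ with $\partial_iP_j=\delta_{ij}$. For a subspace $M$, let $\partial^jM$ be the span of all derivatives of order {\em at most} $j$ of its elements. Put $\nu:=n(p-1)$.

A set of rational functions has {\em degree at most $\Delta$} if it can be written over a common denominator, with the denominator and all numerators of total degree at most $\Delta$.

\begin{lemma}[Size]\label{lem-size}
If a frame $P$ has degree at most $\Delta$, then $\partial^\nu M_P$ has degree $O(\Delta)$, and hence dimension $O(\Delta^{n+1})$. Bases of all the spaces $\partial^jM_P^l$ with $j\le\nu$ can be computed in $\poly(\Delta,m,\log q)$ time.
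\end{lemma}
\begin{proof}
Write $P$ and $M^0$ over a common denominator $B$, with all degrees at most $2\Delta$. Then $J_PB^{2n}$ is a polynomial of degree at most $4n\Delta$. Put $\Delta'=1+2(2n+1)\Delta$ and
\[ U:=\{\,g/(J_PB^{2n+1})\ :\ g\in\F_q[\tau,y],\ \deg g\le\Delta'\,\}\ \supseteq\ M^0 . \]
The product $P^{\beta^*-\beta}B^{(p-1)(2n+1)}$ is a polynomial of degree at most $(p-1)\Delta'$. So for $H\in U$ we have $P^{\beta^*-\beta}HJ_P=g'/B^{p(2n+1)}$, with a polynomial $g'$ of degree at most $p\Delta'$. By \eqref{eq-invariance},
\[ C^P_\beta H=C^y_{\beta^*}(g')/(J_PB^{2n+1})\in U. \]
Thus $M_P\subseteq U$, and this formula computes the chain $M^l_P$ by linear algebra. The chain stabilizes within $\dim M_P$ steps. Finally, each $\partial_i$ is a combination of the $\partial/\partial y_j$ whose coefficients, the entries of the inverse Jacobian matrix, have degree $O(\Delta)$. We apply only $\nu=O(1)$ such derivations.
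\end{proof}

For a generic $a$ and a finite-dimensional $M\subseteq\cK$, let $\pol_a(M)$ be the least integer $w\ge0$ such that $\tau^wH(a)\in\cO$ for all $H\in M$. Note that $\pol_a(M^0)=0$ when $a\in S$.

\begin{definition}[Level]
A frame $P$ has {\em level} $\eta$ if there is a generic $a\in S$, called a {\em witness}, with $P(a)\in\cO^n$ and $\pol_a(M_P)\le\eta$.
\end{definition}

If $S\neq\emptyset$, the frame $y=(y_1,\dots,y_n)$ has level $N$, because $\tau^{-N}\F_q[\tau,y]$ contains $M^0$ and is stable under all $C^y_\beta$.

\subsection{Small poles give a ball of solutions}

In this subsection $P$ has level $\eta$ with witness $a$, and
\[ \rho:=p\eta+1,\qquad \Gamma:=n\rho+\eta . \]

\begin{lemma}[Ball of solutions]\label{lem-ball}
For every $z\in\tau^\rho\cO^n$ there is an $\F_q[\tau]$-algebra map $e_z:\F_q[\tau,P,M^0]\to\cO$ with $e_z(P)=P(a)+z$. The point $a_z:=e_z(y)$ lies in $S$, depends analytically on $z$, and is generic for almost all $z$.
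\end{lemma}
\begin{proof}
Since $J_P(a)\ne0$, there is a unique tuple $\hat y\in K[[z_1,\dots,z_n]]^n$ with $\hat y(0)=a$ and $P(\hat y)=P(a)+z$. The map $H\mapsto\hat H:=H(\hat y)$ is a ring homomorphism $\cK\to K[[z]]$, and $\hat H(0)=H(a)$.

Let $H\in M_P$ and let $\alpha\ne0$ be an exponent vector. Take the least $l$ with $p^l>\max_i\alpha_i$, so that $p^l\le p|\alpha|$. Iterating \eqref{eq-cartier} gives
\[ H=\sum_{\beta\in\{0,\dots,p^l-1\}^{n+1}}P^\beta H_\beta^{p^l},\qquad H_\beta\in M_P . \]
Modulo $\gen{z_1^{p^l},\dots,z_n^{p^l}}$, the series $\hat H_\beta^{p^l}$ is the constant $H_\beta(a)^{p^l}$, whose valuation is at least $-p^l\eta$. The polynomials $\hat P^\beta$ have coefficients in $\cO$. So the coefficient of $z^\alpha$ in $\hat H$ has valuation at least $-p\eta|\alpha|$.

Hence $\hat H$ converges on $\tau^\rho\cO^n$, with values in $H(a)+\tau\cO$. For $H\in M^0$ these values lie in $\cO$, so evaluation at $z$ defines $e_z$. We have $G_j(a_z)=\tau^Ne_z(G_j/\tau^N)$, so $a_z\in S$. Lastly, for each of the countably many nonzero $A\in\F_q[\tau,y]$, the convergent series $A(\hat y)$ has constant term $A(a)\ne0$. It therefore vanishes only on a null set.
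\end{proof}

Call a frame $Q$ {\em steep} at a generic point $b$ if $Q(b)\in\cO^n$ and $\val J_Q(b)\le\val J_P(b)-\Gamma$.

\begin{lemma}[Volume bound]\label{lem-volume}
Let $Q$ be a frame of degree at most $\Delta$, and let $z$ be uniform in $\tau^\rho\cO^n$. Then $Q$ is steep at $a_z$ with probability at most $\Delta^nq^{-\eta}$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of $z$ for which $a_z$ is generic and $Q$ is steep at $a_z$. Near each point of $\Omega$ we have $P(a_z)=P(a)+z$. So the map $\Psi:z\mapsto Q(a_z)$ is analytic there, and by the chain rule its Jacobian is $J_Q(a_z)/J_P(a_z)$. On $\Omega$ this has valuation at most $-\Gamma$. Also $\Psi(\Omega)\subseteq\cO^n$.

The map $\Psi$ is at most $\Delta^n$-to-one on $\Omega$. Indeed, $a_z$ determines $z$, and if $\Psi(z)=u$ then $a_z$ is an isolated solution of $n$ polynomial equations of degree at most $\Delta$, obtained by clearing the denominator in $Q(y)=u$. Partition $\Omega$ into countably many pieces on which $\Psi$ is injective and expands measure by at least $q^\Gamma$. Summing over them gives $q^\Gamma\,\mathrm{meas}(\Omega)\le\Delta^n$. Divide by the measure $q^{-n\rho}$ of the ball.
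\end{proof}

\subsection{Large poles give a better frame}

If we replace the entry $P_i$ of a frame by $\tau^wH$, then $J_P$ is multiplied by $\tau^w\partial_iH$. We want $\tau^wH$ to be integral at $a$, and this multiplier to have a large pole. Accordingly, we say that a space $M$ offers {\em gain} $\gamma>0$ at {\em cost} $w\in\Z_{\ge0}$ (for $P$, at $a$) if there are $i$ and $0\le j<\nu$ with
\[ \pol_a(\partial^jM)\le w\qquad\text{and}\qquad\pol_a(\partial_i\,\partial^jM)\ge w+\gamma . \]

\begin{lemma}[Gain]\label{lem-gain}
Let $P$ be a frame and let $a\in S$ be generic, with $P(a)\in\cO^n$.
\begin{enumerate}
\item If $\pol_a(M_P)>\theta$ for an integer $\theta\ge0$, then some $M_P^l$ with $l<\dim M_P$ offers a gain greater than $\theta/n$, at cost at most $p(\theta+1)$.
\item If $\pi:=\pol_a(M_P)\ge2$, then $M_P$ offers gain $(\pi-1)/n$, at cost at most $p\pi$.
\end{enumerate}
\end{lemma}
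\begin{proof}
We first prove a general statement. Let $\pi,\pi'\ge0$ be integers with $g:=p\pi'-(p-1)-\pi>0$. Suppose that $\pol_a(M)\le\pi$, and that $\val(C_\beta H)(a)\le-\pi'$ for some $H\in M$ and some $\beta$. We claim that $M$ offers gain $g/\nu$ at cost at most $p\pi'$.

Group the terms of \eqref{eq-cartier} as
\[ H=\sum_{\alpha\in\{0,\dots,p-1\}^n}h_\alpha P_1^{\alpha_1}\cdots P_n^{\alpha_n},\qquad h_\alpha=\sum_{r=0}^{p-1}\tau^r(C_{(r,\alpha)}H)^p . \]
The nonzero summands of $h_\alpha(a)$ have distinct valuations modulo $p$, so they cannot cancel. Hence some $h_\alpha(a)$ has valuation at most $p-1-p\pi'=-(\pi+g)$.

Translation by $P(a)\in\cO^n$ preserves the least valuation of the coefficients of a polynomial. So $\sum_\alpha h_\alpha(a)(P(a)+z)^\alpha$ also has a coefficient of valuation at most $-(\pi+g)$. Every $\partial_i$ kills every $h_\alpha$, so these coefficients are the values $(\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}H)(a)/\alpha!$ with all $\alpha_i<p$. Thus $\pol_a(\partial^\nu M)\ge\pi+g$.

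Put $w_j=\max(\pi,\pol_a(\partial^jM))$. Then $w_0=\pi$ and $w_\nu\ge\pi+g$. Take the least $j$ with $w_{j+1}-w_j\ge g/\nu$. Then $w_j\le\pi+g\le p\pi'$. As $w_{j+1}>w_j$, the pole order $w_{j+1}$ is attained on some $\partial_i\,\partial^jM$. This proves the claim.

For (1), take the least $l$ with $\pol_a(M_P^{l+1})>\theta$. Since $\pol_a(M^0)=0$, the claim applies to $M_P^l$ with $\pi=\theta$ and $\pi'=\theta+1$. Here $g=(p-1)\theta+1$.

For (2), note that $M_P=M^0+\sum_\beta C_\beta M_P$. So the pole order $\pi$ is attained on some $C_\beta M_P$, and the claim applies to $M_P$ with $\pi'=\pi$. Here $g=(p-1)(\pi-1)$.
\end{proof}

\subsection{Halving the level}

The algorithm does not know a witness, so it guesses the data in Lemma \ref{lem-gain}. Part (2) is what allows a guess to succeed with {\em constant} probability: there is no $l$ to choose, and the cost is needed only approximately.

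\begin{algorithm}[ht]
\caption{\textsc{Halve}$(P,\eta)$, for $1\le\eta\le N$}\label{algo-halve}
\begin{algorithmic}[1]
\State Put $\Gamma=n(p\eta+1)+\eta$, \ $W=p(n\Gamma+1)+\eta$, \ $T=6n(np+n+1)$, \ $Q^{(0)}=P$.
\For{$r=1,\dots,T$}
\State Let $Q=Q^{(r-1)}$. Derivatives below are taken with respect to $Q$.
\State If $\eta\ge2$, let $M=M_Q$. If $\eta=1$, let $M=M_Q^l$ for a uniform $0\le l<\dim M_Q$.
\State Choose uniformly $1\le i\le n$, \ $0\le j<\nu$, \ $0\le w\le W$, and then $H\in\partial^jM$.
\State If $\partial_iH\ne0$, let $Q^{(r)}$ be $Q$ with entry $i$ replaced by $\tau^wH$. Otherwise let $Q^{(r)}=Q$.
\EndFor
\State \Return $Q^{(r)}$ for a uniform $0\le r\le T$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Halving]\label{lem-halve}
There is a constant $c\ge2$ with the following property. Let $P$ have degree at most $\Delta$. Then \textsc{Halve}$(P,\eta)$ runs in $\poly(\Delta,m,\log q)$ time and returns a frame of degree at most $c\Delta$. If $P$ has level $\eta$ and $q^\eta\ge\Delta^c$, then the output has level $\lfloor\eta/2\rfloor$ with probability at least $1/c$ when $\eta\ge2$, and at least $\Delta^{-c}$ when $\eta=1$.
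\end{lemma}
\begin{proof}
We have $T=O(1)$ and $W=O(\eta)=O(\Delta)$. So the bounds on time and degree follow from Lemma \ref{lem-size}.

Put $\theta=\lfloor\eta/2\rfloor$. Fix a witness $a$ for $P$. Let $b=a_z$, where $z\in\tau^\rho\cO^n$ is uniform and independent of the choices of the algorithm. Almost surely $b$ is a generic point of $S$. Call a frame $Q$
\begin{itemize}
\item {\em admissible} if $Q(b)\in\cO^n$ and $\val J_Q(b)\le\val J_P(b)$;
\item {\em active} if it is admissible and $\theta<\pol_b(M_Q)\le n\Gamma$.
\end{itemize}
The frame $P$ is admissible, since $P(b)=P(a)+z$.

\smallskip{\em Lucky steps.} Call step $r$ {\em lucky} if either $Q^{(r-1)}$ is not active, or
\[ Q^{(r)}(b)\in\cO^n\qquad\text{and}\qquad\val J_{Q^{(r)}}(b)\le\val J_{Q^{(r-1)}}(b)-\eta/(6n). \]
Condition on $b$ and on the earlier steps, and suppose that $Q=Q^{(r-1)}$ is active.

Let $\eta\ge2$. By Lemma \ref{lem-gain}(2), $M_Q$ offers a gain $\gamma\ge\theta/n\ge\eta/(3n)$ at some cost $w_0\le pn\Gamma$. We pick the right $i,j$ with probability at least $1/(n\nu)$. We pick $w\in[w_0,w_0+\eta/(6n)]$ with probability at least $\eta/(6n(W+1))=\Omega(1)$. The $H\in\partial^jM_Q$ with $\val(\partial_iH)(b)>-w_0-\gamma$ form a proper $\F_q$-subspace, which we avoid with probability at least $1/2$. These choices together make the step lucky.

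Let $\eta=1$. Use Lemma \ref{lem-gain}(1) with $\theta=0$. We guess $l,i,j$ and the exact cost with probability $\Delta^{-O(1)}$, and a suitable $H$ with probability at least $1/2$. The valuation of the Jacobian then drops by a positive integer, so the step is lucky.

Thus all $T$ steps are lucky with probability at least some $\varepsilon$, where $\varepsilon=\Omega(1)$ if $\eta\ge2$ and $\varepsilon=\Delta^{-O(1)}$ if $\eta=1$.

\smallskip{\em Safe frames.} For every frame $Q$, fix bases of the spaces $\partial^jM_Q^l$ with $j<\nu$ and $l<\dim M_Q$. A {\em neighbour} of $Q$ is a frame obtained by replacing one entry by $\tau^wH$, where $0\le w\le W$ and $H$ belongs to one of these bases. Call $Q$ {\em safe} if neither it nor any neighbour is steep at $b$.

The frames $Q^{(r)}$ and their neighbours are independent of $z$. There are $\Delta^{O(1)}$ of them, all of degree $O(\Delta)$. By Lemma \ref{lem-volume}, some $Q^{(r)}$ is unsafe with probability at most $\Delta^{O(1)}q^{-\eta}$. This is at most $\varepsilon/2$ if $c$ is large enough.

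A safe admissible frame $Q$ has $\pol_b(M_Q)\le n\Gamma$. Otherwise Lemma \ref{lem-gain}(1), with threshold $n\Gamma$, gives a gain above $\Gamma$ at cost at most $W$. Some basis element attains this gain, and it yields a steep neighbour.

\smallskip{\em Conclusion.} With probability at least $\varepsilon/2$, all steps are lucky and all $Q^{(r)}$ are safe. Suppose that in this event $Q^{(0)},\dots,Q^{(T-1)}$ were all active. Since $T\eta/(6n)\ge\Gamma$, the frame $Q^{(T)}$ would be steep, a contradiction. So there is a first frame $Q^{(r)}$ that is not active. It is admissible and safe, so $\pol_b(M_{Q^{(r)}})\le\theta$. Hence it has level $\theta$, with witness $b$. It is returned with probability $1/(T+1)$.
\end{proof}

\subsection{Algorithm to solve the congruences}\label{sec-algo}

It remains to get a solution from a frame of small level. Call a class $u\in(\cO/\tau^\rho)^n$ {\em liftable} for $P$ if, for every $u'\in\cO^n$ in this class, some $\F_q[\tau]$-algebra map $\F_q[\tau,P,M^0]\to\cO$ sends $P$ to $u'$. As in Lemma \ref{lem-ball}, such a map sends $y$ to a point of $S$.

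\begin{lemma}[Recovering a solution]\label{lem-recover}
There is a constant $c'$ with the following property. Let $P$ have degree at most $\Delta$ and level $\eta$, and let $\rho=p\eta+1$.
\begin{enumerate}
\item At least one class modulo $\tau^\rho$ is liftable.
\item If $\eta=0$ and $q\ge\Delta^{c'}$, then at least a $\Delta^{-c'}$ fraction of the classes are liftable.
\item Given a liftable class, we can find a solution modulo $\tau^N$ in randomized $\poly(\Delta,\rho,m,\log q)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ be a witness. By Lemma \ref{lem-ball} the class of $P(a)$ is liftable, which gives (1).

For (2), let $H_1,\dots,H_s$ be a basis of $M_P$. By \eqref{eq-cartier}, there are polynomials $A_{ij}$ over $\F_q$ with $H_i=\sum_jA_{ij}(\tau,P)H_j^p$. The equations
\[ X_i=\sum_jA_{ij}(\tau,U_1,\dots,U_n)\,X_j^p\qquad(1\le i\le s) \]
have the identity as their Jacobian matrix in $X$. So they define a scheme that is \'etale over the $(\tau,U)$-space $\A^{n+1}$, and in particular smooth of dimension $n+1$. It contains $\mathcal X:=\mathrm{Spec}\,\F_q[\tau,P,M_P]$ as an integral closed subscheme of the same dimension. Hence $\mathcal X$ is a connected component, and is itself \'etale over $\A^{n+1}$.

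The variety $\mathcal X$ is the closure of the image of a rational map of degree $O(\Delta)$ on $\A^{n+1}$. So its degree is at most some $\delta=O(\Delta^{n+1})$. Its fibre $\mathcal X_0$ over $\tau=0$ is smooth of dimension $n$ and has total degree at most $\delta$. Since $\eta=0$, evaluating at $a$ and reducing modulo $\tau$ gives an $\F_q$-point of $\mathcal X_0$. By Lemma \ref{lem-LW}, $\mathcal X_0$ has at least $q^n/2$ such points. The fibres of $\mathcal X_0\to\A^n$ are finite linear sections of $\mathcal X$, so each has at most $\delta$ points. Thus at least $q^n/(2\delta)$ classes $u\in\F_q^n$ lie under an $\F_q$-point. Each of them is liftable, by Hensel's lemma for the \'etale map $\mathcal X\to\A^{n+1}$.

For (3), first find nonzero polynomials $\Phi_i$ over $\F_q$ with $\Phi_i(\tau,P,y_i)=0$, for $1\le i\le n$. There are $\Omega(d^{n+2})$ monomials of degree at most $d$ in $\tau,P,y_i$, and they lie in a space of dimension $O((d\Delta)^{n+1})$. So linear algebra finds $\Phi_i$ of degree $d=O(\Delta^{n+1})$.

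Next choose $u'\in\F_q[\tau]^n$ in the given class so that every $\Phi_i(\tau,u',T)$ is nonzero. Any grid of representatives with $nd+1$ values per coordinate contains such a point, and we can use a grid of polynomials of degree $\rho+O(\log d)$. Since the class is liftable, some $a'\in S$ satisfies $\Phi_i(\tau,u',a'_i)=0$ for all $i$. By (S2) we list at most $d$ candidates for each $a_i'\bmod\tau^N$. We then test all $d^n$ tuples.
\end{proof}

Put $\Delta_*:=c^{\lfloor\log_2N\rfloor+1}(D+N+1)$ and $Z:=\Delta_*^{\max(c,c')}$. Both are $\poly(D,N)$.

\begin{algorithm}[ht]
\caption{One attempt at solving $G_1\equiv\dots\equiv G_m\equiv0\bmod\tau^N$}\label{algo-solve}
\begin{algorithmic}[1]
\State $P\gets(y_1,\dots,y_n)$ and $\eta\gets N$.
\While{$q^\eta\ge Z$}
\State $P\gets\textsc{Halve}(P,\eta)$ and $\eta\gets\lfloor\eta/2\rfloor$.
\EndWhile
\State Run the procedure of Lemma \ref{lem-recover}(3) on a uniform class in $(\cO/\tau^{p\eta+1})^n$.
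\State \Return a solution, if one was found.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm3}]
Algorithm \ref{algo-solve} calls \textsc{Halve} at most $\lfloor\log_2N\rfloor+1$ times, and at most once with $\eta=1$. So the frame $P$ always has degree at most $\Delta_*$, and an attempt takes polynomial time.

Suppose $S\ne\emptyset$. The first frame has level $N$. By Lemma \ref{lem-halve}, the final frame has the final $\eta$ as a level with probability at least $c^{-\log_2N}\Delta_*^{-c}$, which is $1/\poly(D,N)$. Assume that this happens.

At the end, $q^\eta<Z$. If $q<Z$, there are $q^{n(p\eta+1)}<Z^{n(p+1)}$ classes, and one of them is liftable. If $q\ge Z$, then $\eta=0$ and Lemma \ref{lem-recover}(2) applies. In both cases the attempt succeeds with probability $1/\poly(D,N)$. We make polynomially many attempts, and report that no solution exists if all of them fail.
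\end{proof}

\subsection{Primes $p\ge k$}\label{sec-large}

The exponents above depend on $p$, so large primes need a separate argument. The notation of this subsection is independent of the preceding ones.

\begin{theorem}\label{thm-large}
Fix $k$ and let $p\ge k$. Let $f\equiv\varphi^e\bmod p$ be monic of degree $d$, where $e\ge2$ and $\varphi$ is monic and irreducible modulo $p$. In randomized $\poly(d,\log p)$ time we can find a nontrivial factor of $f\bmod p^k$, or report that it is irreducible.
\end{theorem}

We may assume $\varphi\nmid f\bmod p^k$; in particular $k\ge2$. A {\em lift} is a monic polynomial in $\Z_p[x]$ congruent to $f$ modulo $p^k$. Clearly $f\bmod p^k$ is reducible if and only if some lift is reducible over $\Z_p$. Let $v$ be the valuation of $\overline\Q_p$ with $v(p)=1$, and put $q=p^{\deg\varphi}$.

Fix an irreducible lift $F\in\Z[x]$, a root $\theta$ of $F$, and a rational number $t\ge k$. We study the set
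\[ \mathcal B(F,t):=\{\text{lifts }G\ :\ v(G(\theta))\ge t\}. \]
For $t=k$ this is the set of all lifts.

\smallskip{\bf The key polynomial.} Let $\psi\in\Z[x]$ be monic, of the least degree $d_0\ge1$ for which $v(\psi(\theta))\ge td_0/d$. We have $d_0\le d$, and we can compute $\psi$ by (S3). Allowing coefficients in $\Z_p$ does not change $d_0$. Any such polynomial of degree $d_0$ is irreducible over $\Q_p$, since otherwise one of its factors would contradict minimality. In particular, if $d_0=d$ then all of $\mathcal B(F,t)$ is irreducible. Assume from now on that $d_0<d$.

The minimum of $v(F(z))$ on the disc $\{z:v(z-\theta)\ge r\}$ is $\sum_{F(\theta')=0}\min(r,v(\theta-\theta'))$. This is continuous and strictly increasing in $r$, and vanishes at $r=0$. Let $D$ be the disc, with $r>0$, on which the minimum is $t$. If $\theta$ is a root of $F$ nearest to $z$, then $v(F(z))$ is the same sum with $v(z-\theta)$ in place of $r$. So $v(F(z))\ge t$ if and only if some conjugate of $z$ lies in $D$.

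If $z$ has minimal polynomial $g$, then the resultant gives $v(g(\theta))/\deg g=v(F(z))/d$. It follows that $\psi$ has a root $c\in D$, and that no element of $D$ has degree below $d_0$. A nonzero $A\in\Q_p[x]$ of degree below $d_0$ thus has no root in $D$. Factoring it into linear factors gives
\begin{equation}\label{eq-const}
v(A(z)-A(c))>v(A(c))\qquad\text{for all }z\in D .
\end{equation}

Fix $\varpi$ with $v(\varpi)=r$. The {\em reduction} of a polynomial $G$ is the residue of $G(c+\varpi X)$, scaled to be integral and nonzero. Its roots are the residues of $(z-c)/\varpi$ for the roots $z\in D$ of $G$, with multiplicity. Let $\lambda=\min_{z\in D}v(\psi(z))$, and let $u(X)$ be the reduction of $\psi$.

Expand $F=\sum_iA_i\psi^i$ with $\deg A_i<d_0$. By \eqref{eq-const}, each nonzero $A_i$ reduces to a constant. So $t=\min_i(v(A_i(c))+i\lambda)$, and $F$ reduces to a polynomial in $u$ whose degree $s$ is the largest index attaining the minimum. Hence $F$ has $s$ times as many roots in $D$ as $\psi$ has. The same holds in every conjugate disc, and these discs contain all roots of both. Therefore
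\[ s=d/d_0\ge2,\qquad A_s=1,\qquad t=s\lambda . \]

Let $L=\Q_p(c)$ and let $\kappa$ be its residue field. It contains the residue field $\F_q$ of $\Z_p[c]$. Put $m=[\kappa:\F_q]$.

\begin{lemma}\label{lem-key}
We have $ms<k$, and hence $p\nmid s$. If $\psi\nmid f\bmod p^k$, then $t<2k$, and for every $F+h\in\mathcal B(F,t)$ we have $v(h(c))\ge t$ and $v(h(z)-h(c))>t$ for all $z\in D$.
\end{lemma}
\begin{proof}
Let $\xi$ be a root of $\varphi$. As $\varphi\nmid f\bmod p^k$, we have $v(F(\xi))<k\le t$. So $\xi$ lies in no conjugate of $D$, and $v(\xi-z)$ is constant on each conjugate. This gives $v(F(\xi))=s\,v(\psi(\xi))$. Since $v(\varphi(c))>0$,
\[ \deg\varphi\cdot v(\psi(\xi))=v\big(N_{L/\Q_p}\varphi(c)\big)\ge[\kappa:\F_p]=m\deg\varphi . \]
Hence $ms<k$.

A polynomial $A\in\Z_p[x]$ with $p\nmid A$ and $\deg A<d_0$ is a monic polynomial times one that is a nonzero constant modulo $p$. By \eqref{eq-const} and the minimality of $d_0$, it has $v(A(c))=v(A(\theta))<\lambda$. Now $v(A_0(c))=v(F(c))\ge t$, while $p^k\nmid A_0$ by hypothesis. So $t<k+\lambda\le k+t/2$, and $t<2k$.

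Finally, write $h=h_0+\psi h_1$ with $\deg h_0<d_0$. Since $p^k\mid h_1$, the term $\psi h_1$ has valuation at least $k+\lambda>t$ on $D$. So $v(h_0(\theta))\ge t$, and \eqref{eq-const} applied to $h_0$ finishes the proof.
\end{proof}

{\bf Residual polynomials.} Assume $\psi\nmid f\bmod p^k$. If $t\notin v(L^*)$, Lemma \ref{lem-key} shows that every $G\in\mathcal B(F,t)$ has $v(G(\theta))>t$. Suppose then that $t\in v(L^*)$.

Let $\epsilon$ be the order of $\lambda$ modulo $v(L^*)$; it divides $s$. Choose $\gamma\in L$ with $v(\gamma)=\epsilon\lambda$. In forming reductions, scale $\psi$ by $\gamma^{-1/\epsilon}$ and $F$ by $\gamma^{-s/\epsilon}$. Only the terms $A_i\psi^i$ with $\epsilon\mid i$ can survive. So $F$ reduces to $R(u^\epsilon)$, where
\[ R(Y):=\sum_{j=0}^{s/\epsilon}\overline{A_{\epsilon j}(c)/\gamma^{s/\epsilon-j}}\;Y^j\ \in\kappa[Y] \]
is monic and the bar denotes the residue. Define the $\F_q$-subspace
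\[ V:=\big\{\,\overline{h(c)/\gamma^{s/\epsilon}}\ :\ h\in p^k\Z_p[x],\ v(h(c))\ge t\,\big\}\subseteq\kappa . \]
By Lemma \ref{lem-key}, each $G=F+h\in\mathcal B(F,t)$ reduces to $R(u^\epsilon)+\omega$, where $\omega=\overline{h(c)/\gamma^{s/\epsilon}}\in V$. We call $\omega$ the {\em class} of $G$.

Using (S3) we can compute $R$, a basis of $V$, and a lift $F_\omega=F+h$ of any given class $\omega$. Here we take $h\in\Z[x]$ with $\deg h<d_0$, and we may reduce its coefficients modulo $p^{2k}$.

Call $\omega\in V$ {\em split} if $R+\omega$ has two distinct monic irreducible factors over $\kappa$. Call it {\em critical} if $R(Y^\epsilon)+\omega=A^\ell$ for some monic $A\in\kappa[Y]$ and $\ell\ge2$.

\begin{lemma}[One undecided class]\label{lem-classes}\mbox{}
\begin{enumerate}
\item Every lift in a split class is reducible.
\item Every lift in a class that is neither split nor critical is irreducible.
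\item At most one class is critical, and it can be found efficiently.
\item If a split class exists, one can be found in randomized $\poly(d,\log p)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ have class $\omega$. For $z\in D$ put $Y(z)=\overline{\psi(z)^\epsilon/\gamma}$. As $z$ runs over the roots of $G$ in $D$, the value $Y(z)$ runs over all roots of $R+\omega$.

(1) Suppose that $G$ is irreducible. Let $z,z'\in D$ be roots of $G$, with $z'=\sigma z$ for a Galois automorphism $\sigma$. Then $\sigma D=D$, so $\sigma c\in D$. Every element of $L$ is $A(c)$ with $\deg A<d_0$, so by \eqref{eq-const} $\sigma$ acts trivially on $\kappa$ and $\overline{\sigma(\gamma)/\gamma}=1$. Hence $Y(z')=\sigma Y(z)$. All roots of $R+\omega$ are thus conjugate over $\kappa$, and $\omega$ is not split.

(2) Here $R+\omega$ is irreducible. It is not $Y$, since otherwise $R(Y^\epsilon)+\omega=Y^s$. Let $z\in D$ be a root of $G$. By \eqref{eq-const}, the value group and residue field of $\Q_p(z)$ contain those of $L$. As $Y(z)\ne0$, the value group also contains $v(\psi(z))=\lambda$. Writing $\gamma=A(c)$ with $\deg A<d_0$, the residue field contains $\overline{\psi(z)^\epsilon/A(z)}=Y(z)$, which has degree $s/\epsilon$ over $\kappa$. So $[\Q_p(z):\Q_p]\ge d_0\cdot\epsilon\cdot s/\epsilon=d$.

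(3) Since $p\nmid s$, the derivative of $R(Y^\epsilon)$ has degree $s-1$. A critical class contributes to it the divisor $A^{\ell-1}$, of degree at least $s/2$. Distinct classes contribute coprime divisors, so there is at most one. To find it, try each $\ell\mid s$. As $p\nmid\ell$, the nonconstant coefficients of $R(Y^\epsilon)$ determine those of $A$ one by one, from the top.

(4) If $q<2^{10k}$ or $V=0$, then $|V|$ is bounded in terms of $k$, and we test every class. Otherwise let $R+\omega_0=B_1B_2$ with $\omega_0\in V$ and $B_1,B_2$ monic, nonconstant and coprime. Consider the pairs of monic polynomials over $\kappa$ of these two degrees whose product lies in $R+V$. They are the $\F_q$-points of a scheme $X$ defined by at most $ms<k$ quadratic equations. So $X$ has total degree at most $2^k$.

The derivative of the multiplication map is invertible at a coprime pair. Hence $X$ is smooth of dimension $\dim V<k$ at $(B_1,B_2)$, and Lemma \ref{lem-LW} gives $|X(\F_q)|\ge|V|/2$. Each $R+\omega$ has at most $2^s$ monic divisors, so at least $|V|/2^{s+1}$ of these polynomials are reducible. Fewer than $s$ of them have a repeated root, because $R'\ne0$. So at least a $2^{-s-2}$ fraction of the classes are split, and random sampling finds one.
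\end{proof}

\begin{algorithm}[ht]
\caption{Finding a factor when $p\ge k$ and $\varphi\nmid f\bmod p^k$}\label{algo-large}
\begin{algorithmic}[1]
\State $F\gets f$.
\For{$t=k,\ k+1/d,\ k+2/d,\ \dots$}
\State If $F$ is reducible over $\Z_p$, \Return a factor of it modulo $p^k$.
\State Compute $\psi$. If $\deg\psi=d$, \Return ``irreducible''.
\State If $\psi\mid f\bmod p^k$, \Return $\psi$.
\If{$t\in v(L^*)$}
\State If a split class $\omega$ is found, \Return a $p$-adic factor of $F_\omega$ modulo $p^k$.
\State If there is a critical class $\omega$, set $F\gets F_\omega$. Otherwise \Return ``irreducible''.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm-large}]
Run Algorithm \ref{algo-large}. By Lemma \ref{lem-key} it stops within $dk+1$ iterations, each of which takes polynomial time. With high probability, the search in Step 7 never misses a split class. We claim that then, whenever Step 4 is reached, $\mathcal B(F,t)$ contains every reducible lift.

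This holds for $t=k$. Consider an iteration that does not return, and let $G$ be a reducible lift. If $t\notin v(L^*)$, then $v(G(\theta))>t$. Otherwise $G$ lies in the critical class $\omega$, by Lemma \ref{lem-classes}. By Lemma \ref{lem-key}, $G-F_\omega$ then has valuation above $t$ on $D$, and $D$ contains a root of $F_\omega$. In both cases $G$ has valuation above $t$ at a root of the next $F$. If that $F$ is irreducible, this valuation lies in $\frac1d\Z\cup\{\infty\}$, so it is at least $t+1/d$. The claim follows.

So the answer ``irreducible'' is given only when no lift is reducible. Every other answer is a nontrivial factor of $f\bmod p^k$.
\end{proof}

\subsection{Wrapping up Theorems \ref{thm1} \& \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm-red}, we need a root $y$ of $E$ in $\Z[x]/\gen{p^k,\varphi^{ak}}$. Lemma \ref{lem-witt} turns this into a system in the constant number $kp^{k-1}$ of variables. Its degree, its precision and $\log q$ are all $O(\deg f)$. Theorem \ref{thm3} solves it or reports that it has no solution. A solution gives the factor $\varphi^a-py$.
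\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Make $f$ monic and factor it modulo $p$. If it has two coprime factors, lift them by Hensel's lemma. Otherwise $f\equiv\varphi^e\bmod p$, and $f$ is irreducible if $e=1$. Let $e\ge2$.

If $p\ge k$, apply Theorem \ref{thm-large}. If $p<k$, apply Theorem \ref{thm2} for $a=1,\dots,e-1$. Every nontrivial monic factor reduces to one of these $\varphi^a$, so this finds a factor whenever there is one. There are finitely many primes $p<k$, so one polynomial, depending only on $k$, bounds the running time for all primes.

Make the factor monic, and recurse on it and on its cofactor. This takes fewer than $2\deg f$ calls. Repeating each call $O(\log\deg f)$ times keeps the total error probability small.
\end{proof}

\section{Conclusion}

For each fixed $k$, factoring modulo $p^k$ takes randomized polynomial time, uniformly in $p$. For the small primes the reduction of \cite{DMS21} suffices, once one can solve congruences over $\F_q[\tau]/\gen{\tau^N}$ in a fixed number of variables.

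Our proof leaves three questions. Can the exponent in Theorem \ref{thm1} be made independent of $k$? Can the dependence on the characteristic in Theorem \ref{thm3} be made polynomial in $\log p$? Can frames be used to {\em count} the solutions, and so the lifts of a given factor, in polynomial time?

\end{document}
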